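\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{mathpazo}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{openproblem}{Open Problem}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ID}{\mathrm{ID}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\st}[1]{\mathsf{#1}}

\title{Sharper Lower Bounds against General Non-Commutative Circuits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove lower bounds on the non-scalar size of non-commutative circuits, over every field and without assuming homogeneity. An explicit $n$-variate polynomial of degree $d$ is shown to require size $n^{(1/\pi-o(1))d}$. The recent bound of Raz has $1/6$ in place of $1/\pi$, and any constant above $1/3$ would give superlinear lower bounds on tensor rank. For a second explicit family we determine the exponent exactly: its complexity is $n^{(1\pm o(1))m}$, where $n^m$ is the width of its obvious branching program. We also obtain $d^{0.7-o(1)}$ for a single bivariate monomial of degree $d$, and $2^{(2/\pi-o(1))n}$ for the $n\times n$ determinant and permanent. All four bounds come from one geometric criterion, which we derive from the Euclidean pricing theorem of OpenAI.
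\end{abstract}

\section{Introduction}

A basic goal of algebraic complexity is to exhibit polynomials that cannot be computed with few additions and multiplications. For four decades, the best bound for unrestricted circuits was the $\Omega(n\log d)$ of Baur and Strassen \cite{BS83}, for $n$ variables and degree $d$. In November 2026, preprints of Anthropic and OpenAI gave super-polynomial bounds \cite{Cla26,OAI26}.

Our subject is the non-commutative model, in which the order of the factors in a product matters. Nisan \cite{Nis91} proved exponential lower bounds for formulas and branching programs in this model, but circuits resisted much longer. Chatterjee and Hrube\v{s} \cite{CH23} treated \emph{homogeneous} circuits. They proved $\Omega(d/\log d)$ for a bivariate monomial and $\Omega(nd)$ for an $n$-variate polynomial of degree $d\le n$, and asked whether homogeneity is needed. For general circuits, Raz \cite{Raz26a} obtained $\Omega(d\sqrt n)$, and Shastri and Willumsgaard \cite{SW26} obtained $\Omega(nd)$.

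Very recently, Raz \cite{Raz26b} used the Euclidean pricing theorem of OpenAI to prove $n^{\Omega(d)}$ for the lifted identity polynomial and $2^{\Omega(n)}$ for the determinant and permanent. His estimate \cite[Lemma 5.2]{Raz26b} gives $n^{d/6}$ and $2^{n/6}$ respectively, up to factors polynomial in the degree. He also reports independent, earlier exponential bounds by Liu and by Sra, which we know only through his account.

We raise the first of these bounds to $n^{(1/\pi-o(1))d}$. This is close to a natural limit, since passing $n^{d/3}$ by an exponential factor requires explicit three-dimensional tensors of superlinear rank. For a different polynomial we prove a lower bound that \emph{matches} the upper bound in the exponent. To our knowledge, no exponential lower bound for non-commutative circuits was previously known to be tight in this sense. Finally, we return to the monomials of \cite{CH23} and remove the homogeneity assumption, at the cost of lowering the exponent from $1$ to $0.7$.

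The pricing theorem is the one external result on which the lower bounds depend; we state it in Section~\ref{sec:lower} and do not reprove it. From \cite{Raz26b} we take the idea of placing the positions of a monomial on a circle, with equal letters at opposite points. Two things are added. First, we split a circuit into three parts rather than two. Second, we let the positions visit the circle in any order and consider the polygon traced by their partial sums. The diameter of any disc enclosed by this polygon turns out to be, up to an error term, a lower bound on the exponent of the circuit size. Proving a lower bound then amounts to drawing a suitable polygon.

\section{Notation and preliminaries}

We follow the conventions of \cite{CH23}. The ring of non-commutative polynomials over a field $\F$ is $\F\langle x_1,\dots,x_n\rangle$. A \emph{circuit} starts from variables and field elements and uses sum and product gates of in-degree two; the two inputs of a product gate are ordered. Its \emph{size} is the number of sum and product gates. A product gate is \emph{non-scalar} if neither input computes a constant. We write $L(f)$ for the least number of non-scalar product gates in a circuit computing $f$. Circuits need not be homogeneous. A lower bound on $L(f)$ also bounds the number of gates when sums have unbounded in-degree, as in \cite{Raz26b}.

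The homogeneous part of $f$ of degree $e$ is $f^{(e)}$. For a word $w=w_1\dots w_d$, let $x_w:=x_{w_1}\cdots x_{w_d}$. We identify a homogeneous polynomial of degree $d$ with its tensor of coefficients in $(\F^n)^{\otimes d}$, which has one index for each position $j\in[d]=\{1,\dots,d\}$. For integers $a\le b$, $(a,b]$ denotes $\{a+1,\dots,b\}$.

If $M$ is a perfect matching on $[d]$, its \emph{matching polynomial} in $n$ variables is
\[
 f_M:=\sum x_w,\qquad\text{summed over all $w\in[n]^d$ with $w_j=w_{j'}$ for every $\{j,j'\}\in M$.}
\]

\medskip
\noindent{\bf Note:} The field is arbitrary, logarithms are binary, and the constants in $O(\cdot)$ are absolute. We identify $\R^2$ with $\C$.

\section{Main results}

For even $d$, the \emph{lifted identity polynomial} \cite{HWY11,Raz26b} is
\[
 \ID_{n,d}:=\sum_{u\in[n]^{d/2}}x_ux_u\,.
\]

\begin{theorem}\label{thm:id}
For every $n\ge2$ and every even $d\ge4$,
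\[
 L(\ID_{n,d})\ \ge\ n^{1/\sin(\pi/d)}\cdot 2^{-5\sqrt{d\log d\log n}}\,.
\]
In particular, $L(\ID_{n,d})\ge n^{(1/\pi-o(1))d}$ as $d\to\infty$, uniformly in $n$.
\end{theorem}

Here $1/\pi=0.318\ldots$. Proposition~\ref{prop:rank} below explains the obstacle at $1/3$. It also shows that $\ID_{n,d}$ has circuits much smaller than its branching programs, which need width $n^{d/2}$ by \cite{Nis91}. The next polynomial admits no such saving.

For $u,v\in[n]^m$, let $u\bowtie v:=u_1v_1u_2v_2\dots u_mv_m$. Define the \emph{queue polynomial}
\[
 Q_{n,m,k}:=\sum_{u^0,\dots,u^k\in[n]^m}x_{u^0}\;x_{u^0\bowtie u^1}\;x_{u^1\bowtie u^2}\cdots x_{u^{k-1}\bowtie u^k}\;x_{u^k}\,.
\]
It has degree $2m(k+1)$. Its monomials record the letters entering and leaving a queue of capacity $m$.

\begin{theorem}\label{thm:queue}
Let $n,m\ge2$ and $k=\lceil m^{1/5}\rceil$. Then $Q_{n,m,k}$ has a homogeneous circuit, indeed a branching program, of size $O(m^{6/5}n^m)$, while
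\[
 L(Q_{n,m,k})\ \ge\ n^{\,m-O(m^{3/5}\sqrt{\log m})}\,.
\]
\end{theorem}

Thus, already with two variables, there is an explicit branching program of size $S$, exponential in a power of the degree, such that every circuit for the same polynomial has size $S^{1-o(1)}$.

Our third result concerns a single product of variables.

\begin{theorem}\label{thm:monomial}
For every sufficiently large $d$ there is an explicit bivariate monomial $B_d$ of degree $d$ with
\[
 L(B_d)\ \ge\ d^{\,7/10}\cdot2^{-O(\sqrt{\log d\log\log d})}\,.
\]
\end{theorem}

Every bivariate monomial has a circuit of size $O(d/\log d)$, and this is tight for homogeneous circuits \cite{CH23}. Theorem~\ref{thm:monomial} does not reach that bound, but it applies to all circuits.

Lastly, let $\mathrm{per}_n:=\sum_{\sigma\in S_n}x_{1,\sigma(1)}\cdots x_{n,\sigma(n)}$, and let $\det_n$ be the same sum with signs.

\begin{theorem}\label{thm:det}
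Both $L(\det_n)$ and $L(\mathrm{per}_n)$ are at least $2^{2n/\pi-O(\sqrt n\log n)}$.
\end{theorem}

The base is $2^{2/\pi}=1.554\ldots$, compared with $2^{1/6}=1.122\ldots$. The standard dynamic program over sets of columns has size $O(n2^n)$.

The lower bounds are proved in Section~\ref{sec:lower}, and the upper bounds in Section~\ref{sec:upper}.

\section{Lower bounds against general non-commutative circuits}\label{sec:lower}

We first describe the measure. A \emph{placed tensor} is an element of $\bigotimes_{p\in S}V_p$, where $S\subseteq\R^2$ is a finite set of \emph{sites} and each $V_p$ is a finite-dimensional vector space over $\F$. Sites with $V_p=\F$ may be added or removed freely. To place an ordinary tensor, we assign a site to each of its indices; indices with the same site are merged into one. Let $\Delta_k(q):=\sum_{a=1}^qe_a^{\otimes k}$. For non-empty $S$, let
\[
 \delta(S):=\sqrt{2\pi}\;\mathbb{E}\max_{p\in S}\ip{g}{p}\,,
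\]
where $g$ is a standard Gaussian vector in $\R^2$.

The following is the planar case of the Euclidean pricing theorem of OpenAI \cite{OAI26}, in the form given in \cite[Definition 4.6 and Theorems 1, 2]{Raz26b}.

\begin{theorem}[OpenAI]\label{thm:price}
Over every field, one can assign to each placed tensor $T$ a \emph{price} $H(T)$, which is $-\infty$ for $T=0$ and a non-negative real number otherwise, so that:
\begin{enumerate}
\item[(P1)] $H(T\otimes U)=H(T)+H(U)$.
\item[(P2)] Applying a linear map to the space at each site does not increase the price.
\item[(P3)] If the indices of $\Delta_k(q)$ are placed at $p_1,\dots,p_k$, its price is $\delta(\{p_1,\dots,p_k\})\log q$.
\item[(P4)] If $T_1,\dots,T_t\in\bigotimes_{p\in S}V_p$, then $H(T_1+\dots+T_t)\le\max_iH(T_i)+\delta(S)\log t$.
\end{enumerate}
\end{theorem}

In \cite{Raz26b}, (P3) is stated for distinct sites. The general case follows from (P2), since linear maps take $e_a\otimes e_a$ to $e_a$ and back.

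We need two facts about $\delta$. Since $\mathbb{E}|g|=\sqrt{\pi/2}$, every subset $S$ of the unit disc has $\delta(S)\le\pi$. Moreover,
\begin{equation}\label{eq:perimeter}
 \delta(\{p_1,p_2,p_3\})=\tfrac12\bigl(|p_1-p_2|+|p_2-p_3|+|p_3-p_1|\bigr)\,,
\end{equation}
and in particular $\delta(\{p,q\})=|p-q|$. To see this, note that for three reals, the maximum minus the minimum is half the sum of the pairwise distances. Now use the symmetry of $g$ and $\mathbb{E}|\ip gp|=\sqrt{2/\pi}\,|p|$.

Given a partition $[d]=I_1\cup I_2\cup I_3$, where parts may be empty, say that a tensor has \emph{rank at most $s$ across} $(I_1,I_2,I_3)$ if it can be written as $\sum_{i=1}^sT_{1,i}\otimes T_{2,i}\otimes T_{3,i}$, with $T_{h,i}$ a tensor on the positions $I_h$.

The first lemma breaks a circuit into tensors of this kind. It is a variant of the standard frontier argument \cite{VSBR83,HWY11}, in which we are free to choose the frontier. Suppose that some pairs $(a,c)$, $0\le a<c\le d$, have been declared \emph{wide}. Call a triple $a<b<c$ \emph{critical} if $(a,c)$ is wide but $(a,b)$ and $(b,c)$ are not.

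\begin{lemma}\label{lem:split}
Assume that $(0,d)$ is wide and that no pair $(a,a+1)$ is wide. Let $f$ be homogeneous of degree $d$ with $L(f)=s$. Then $f=\sum f_{abc}$, summed over the critical triples, where $f_{abc}$ has rank at most $s$ across
\[
 I_1=(a,b],\qquad I_2=(b,c],\qquad I_3=[d]\setminus(a,c]\,.
\]
\end{lemma}

\begin{proof}
Take an optimal circuit, and let its $i$-th non-scalar gate multiply $A_i$ by $B_i$. Let $V_e$ be the span of the degree-$e$ parts of the polynomials computed at all gates. For $e\ge2$,
\begin{equation}\label{eq:span}
 V_e\subseteq\operatorname{span}\{A_i^{(j)}B_i^{(e-j)}: i\in[s],\ 0<j<e\}\,.
\end{equation}
This follows by induction over the gates. Inputs have no part of degree $e$, and sums and scalar products only form linear combinations. At a non-scalar gate, $(A_iB_i)^{(e)}$ is a sum of products listed in (\ref{eq:span}) and of scalar multiples of $A_i^{(e)}$ and $B_i^{(e)}$.

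Let $U_{abc}$ be the span of all polynomials $PA_i^{(b-a)}B_i^{(c-b)}P'$, where $i\in[s]$ and $P,P'$ are homogeneous of degrees $a$ and $d-c$. Collecting the terms with the same $i$, we see that every element of $U_{abc}$ has rank at most $s$ across $(I_1,I_2,I_3)$. Let $U$ be the sum of the spaces $U_{abc}$ over the critical triples.

We claim that $PgP'\in U$ whenever $(a,c)$ is wide, $g\in V_{c-a}$, and $P,P'$ are homogeneous of degrees $a$ and $d-c$. Use induction on $c-a$, which is at least two. By (\ref{eq:span}) we may assume that $g=A_i^{(b-a)}B_i^{(c-b)}$ with $a<b<c$. If $(a,b,c)$ is critical, we are done. If $(a,b)$ is wide, apply the inductive hypothesis to $A_i^{(b-a)}\in V_{b-a}$, with $B_i^{(c-b)}P'$ in place of $P'$. The case of $(b,c)$ wide is symmetric.

Since $f\in V_d$ and $(0,d)$ is wide, $f\in U$.
\end{proof}

The second lemma bounds the price of one summand. It extends the construction with two auxiliary sites in \cite[Lemma 5.2]{Raz26b}, credited there to OpenAI, to three sites.

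\begin{lemma}\label{lem:summand}
Let $T\in(\F^n)^{\otimes d}$ have rank at most $s$ across $(I_1,I_2,I_3)$, where $s\ge1$. Place its $j$-th index at a unit vector $y_j$. Then for all $v_1,v_2,v_3\in\R^2$,
\[
 H(T)\le\delta(\{v_1,v_2,v_3\})\log s+\sum_{h=1}^3\sum_{j\in I_h}\Bigl(1-\ip{y_j}{v_h}+\tfrac12|v_h|^2\Bigr)\log n\,.
\]
\end{lemma}

\begin{proof}
Write $T=\sum_{i=1}^sT_{1,i}\otimes T_{2,i}\otimes T_{3,i}$. Take the tensor product of $\Delta_3(s)$, placed at $v_1,v_2,v_3$, and of one copy of $\Delta_2(n)$ placed at $v_h,y_j$ for each $h$ and each $j\in I_h$. By (P1) and (P3), its price is
\[
 \delta(\{v_1,v_2,v_3\})\log s+\sum_h\sum_{j\in I_h}|y_j-v_h|\log n\,.
\]
The indices we have put at $v_h$ form a pair $(i,w)\in[s]\times[n]^{I_h}$. Apply to them the linear functional $e_i\otimes e_w\mapsto T_{h,i}(w)$. Doing this for $h=1,2,3$ produces $T$, so by (P2) the displayed quantity bounds $H(T)$. Finally, for a unit vector $y$ we have $|y-v|\le\frac12(1+|y-v|^2)=1-\ip yv+\frac12|v|^2$.
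\end{proof}

We can now state the criterion. A \emph{drawing} of a perfect matching $M$ on $[d]$ is a sequence of unit vectors $y_1,\dots,y_d\in\R^2$ with $y_j=-y_{j'}$ for every $\{j,j'\}\in M$. The points $z_j:=y_1+\dots+y_j$, $0\le j\le d$, are then the vertices of a closed polygon. The drawing \emph{encloses diameter $D$} if there is a point $p$, not on the polygon, such that the polygon has non-zero winding number around $p$ and $|z_j-p|\ge D/2$ for all $j$. One-dimensional walks of this kind are familiar from rank arguments \cite{LMS16,LST21}; the second dimension allows the walk to surround a disc.

\begin{proposition}\label{prop:disc}
Let $n\ge2$. If $M$ has a drawing that encloses diameter $D$, then
\[
 L(f_M)\ \ge\ n^{D}\cdot2^{-5\sqrt{d\log d\log n}}\,.
\]
\end{proposition}

\begin{proof}
Let $s=L(f_M)\ge1$, and place position $j$ at $y_j$. The tensor $f_M$ is a product of $d/2$ copies of $\Delta_2(n)$, each placed at two points at distance two. Hence
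\begin{equation}\label{eq:total}
 H(f_M)=d\log n\,.
\end{equation}

Translate the polygon (but not the sites $y_j$) so that $p=0$. We still have $z_j-z_{j-1}=y_j$ and $z_d=z_0$. Choose the argument continuously along the polygon, and let $\theta_j$ be its value at $z_j$. Declare $(a,c)$ wide if $|\theta_c-\theta_a|\ge\pi$. A segment that misses the origin subtends an angle less than $\pi$, so no pair $(a,a+1)$ is wide. The winding number is non-zero, so $(0,d)$ is wide. Lemma~\ref{lem:split} therefore writes $f_M$ as a sum of at most $d^3$ tensors $f_{abc}$.

Fix a critical triple, and put $\hat z_j:=z_j/|z_j|$. The numbers $\theta_b-\theta_a$ and $\theta_c-\theta_b$ are smaller than $\pi$ in absolute value, while their sum is not. So they have the same sign, and $\hat z_a,\hat z_b,\hat z_c$ cut the unit circle into three arcs of length at most $\pi$. Consequently the origin is in their convex hull:
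\[
 \lambda_a\hat z_a+\lambda_b\hat z_b+\lambda_c\hat z_c=0,\qquad\lambda_a+\lambda_b+\lambda_c=1,\qquad\lambda_a,\lambda_b,\lambda_c\ge0\,.
\]
By the triangle inequality, each coefficient is at most $1/2$. For a parameter $\varepsilon>0$, set
\[
 v_1:=0,\qquad v_2:=-\varepsilon\lambda_b\hat z_b,\qquad v_3:=\varepsilon\lambda_a\hat z_a\,.
\]
Then $|v_h|\le\varepsilon/2$ and
\[
 v_3-v_1=\varepsilon\lambda_a\hat z_a,\qquad v_1-v_2=\varepsilon\lambda_b\hat z_b,\qquad v_2-v_3=\varepsilon\lambda_c\hat z_c\,.
\]
By (\ref{eq:perimeter}), $\delta(\{v_1,v_2,v_3\})=\varepsilon/2$. The sums of the $y_j$ over $I_1,I_2,I_3$ are $z_b-z_a$, $z_c-z_b$ and $z_a-z_c$. Hence
\begin{align*}
 \sum_h\sum_{j\in I_h}\ip{y_j}{v_h}
 &=\ip{z_a}{v_3-v_1}+\ip{z_b}{v_1-v_2}+\ip{z_c}{v_2-v_3}\\
 &=\varepsilon\bigl(\lambda_a|z_a|+\lambda_b|z_b|+\lambda_c|z_c|\bigr)\ \ge\ \varepsilon D/2\,.
\end{align*}
Lemma~\ref{lem:summand} now gives, for every critical triple,
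\[
 H(f_{abc})\le\frac\varepsilon2\log s+\Bigl(d-\frac{\varepsilon D}2+\frac{\varepsilon^2d}8\Bigr)\log n\,.
\]

All the sites $y_j$ lie in the unit disc. By (P4), $H(f_M)$ exceeds the right-hand side by at most $3\pi\log d$. Comparing with (\ref{eq:total}) and multiplying by $2/\varepsilon$, we obtain
\[
 \log s\ \ge\ D\log n-\frac{\varepsilon d}4\log n-\frac{6\pi}\varepsilon\log d\,.
\]
For $\varepsilon=8\sqrt{\log d/(d\log n)}$, the two subtracted terms add up to $(2+3\pi/4)\sqrt{d\log d\log n}$, and $2+3\pi/4<5$.
\end{proof}

\subsection{Lower bound for the lifted identity polynomial}

\begin{proof}[Proof of Theorem~\ref{thm:id}]
$\ID_{n,d}$ is the matching polynomial in which $j$ is matched with $j+d/2$. The vectors $y_j=\exp(2\pi\ii j/d)$ form a drawing. Its polygon is a regular $d$-gon with unit sides, whose vertices are at distance $1/(2\sin(\pi/d))$ from its centre. Apply Proposition~\ref{prop:disc} with $D=1/\sin(\pi/d)$. The last assertion follows from $D\ge d/\pi$ and $\sqrt{\log n}\le\log n$.
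\end{proof}

\begin{remark}
Part of the gain over \cite{Raz26b} comes from keeping the auxiliary sites near the origin. With the two-part decomposition used there, the same calculation yields the length of a chord spanning a third of the polygon, about $\frac{\sqrt3}{2\pi}d=0.275\ldots d$. The third part turns this chord into a diameter.
\end{remark}

\subsection{A tight lower bound}

At any moment, the current vertex of a drawing is the sum of the unit vectors of the letters that have appeared once but not yet twice. To match the size of a branching program, these vectors should be nearly parallel. To enclose a disc, their direction must change. A queue achieves both, because it can turn slowly by replacing old letters with new ones.

\begin{lemma}\label{lem:queue}
For $m,k\ge2$, $Q_{n,m,k}$ is the polynomial of a matching that has a drawing enclosing diameter $D=(m-1)\cos\frac\pi{2k}$.
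\end{lemma}

\begin{proof}
Each letter $u^\ell_j$ occurs in exactly two positions, and this defines the matching. Let $\zeta_\ell:=-\ii\exp(\pi\ii\ell/k)$ for $0\le\ell\le k$, so that the $\zeta_\ell$ move from $-\ii$ to $\ii$ through the right half-plane. Assign $\zeta_\ell$ to the first occurrence of $u^\ell_j$ and $-\zeta_\ell$ to the second.

The factor $x_{u^0}$ takes the polygon from $0$ to $-m\ii$ along the imaginary axis. The factor $x_{u^\ell\bowtie u^{\ell+1}}$ takes it from $m\zeta_\ell$ to $m\zeta_{\ell+1}$ by alternating steps $-\zeta_\ell$ and $\zeta_{\ell+1}$. Every point on this stretch has the form $\alpha\zeta_\ell+\beta\zeta_{\ell+1}$ with $\alpha,\beta\ge0$ and $\alpha+\beta\ge m-1$. Its projection on the bisector of $\zeta_\ell$ and $\zeta_{\ell+1}$ has length at least $D$, so the stretch lies in
\[
 \Omega:=\{z:\operatorname{Re}z\ge0,\ |z|\ge D\}\,.
\]
The last factor $x_{u^k}$ returns from $m\ii$ to $0$ along the imaginary axis.

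Let $p$ be the real point $D/2$. It is at distance at least $D/2$ from both $\Omega$ and the imaginary axis. Since $\Omega$ is simply connected, the part of the polygon from $-m\ii$ to $m\ii$ can be deformed inside $\Omega$ to a semicircle of radius $m$. The polygon then becomes the boundary of a half-disc with $p$ in its interior. So its winding number around $p$ is one.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:queue}]
For $k=\lceil m^{1/5}\rceil\ge2$, the degree is $d=O(m^{6/5})$, and
\[
 D\ge(m-1)\Bigl(1-\frac{\pi^2}{8k^2}\Bigr)=m-O(m^{3/5})\,.
\]
The loss in Proposition~\ref{prop:disc} is at most a factor of $n^{5\sqrt{d\log d}}=n^{O(m^{3/5}\sqrt{\log m})}$.
\end{proof}

\subsection{Lower bound for a single monomial}

The remaining two theorems use the well-known technique of running an automaton over a circuit by substituting matrices for its variables; see, e.g., \cite{AJS09}.

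\begin{lemma}\label{lem:matrix}
Let $X_1,\dots,X_n$ be $K\times K$ matrices whose entries are polynomials of degree at most one. Then every entry $g$ of $f(X_1,\dots,X_n)$ satisfies $L(g)\le K^3L(f)$.
\end{lemma}

\begin{proof}
Simulate a circuit for $f$ entrywise. Sums and multiplications by constants need no non-scalar gates, and a product of two matrices needs at most $K^3$.
\end{proof}

We will list the terms of a hard polynomial in one long word, from which a small automaton recovers the polynomial. Listing the monomials of $\ID_{2,d}$ would give the exponent $2/\pi$. We do better with a polynomial that has a short description as a sum of squares:
\[
 G_t:=\sum_{\alpha\in\{0,1\}^{8t}}\Bigl(\sum_{\beta\in\{0,1\}^{2t}}x_\beta x_\alpha x_\beta\Bigr)^2\ \in\F\langle x_0,x_1\rangle\,.
\]

\begin{lemma}\label{lem:octagon}
$L(G_t)\ge2^{7t-O(\sqrt{t\log t})}$ for $t\ge2$.
\end{lemma}

\begin{proof}
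The monomials of $G_t$ are $x_\beta x_\alpha x_\beta\,x_{\beta'}x_\alpha x_{\beta'}$, so $G_t$ is a matching polynomial of degree $24t$. Assign to the first $12t$ positions unit vectors with the following directions, in this order:
\[
 \underbrace{90^\circ\ (2t\text{ times})}_{\beta},\quad
 \underbrace{30^\circ\ (3t\text{ times}),\ \ 0^\circ\ (2t\text{ times}),\ \ {-30^\circ}\ (3t\text{ times})}_{\alpha},\quad
 \underbrace{-90^\circ\ (2t\text{ times})}_{\beta}.
\]
Let $y_{12t+j}:=-y_j$ for $j\in[12t]$. Matched positions receive opposite vectors, so this is a drawing.

The direction turns monotonically through one full revolution. The polygon is a centrally symmetric convex octagon, with pairs of opposite sides of lengths $4t,3t,2t,3t$ in the directions $90^\circ,30^\circ,0^\circ,-30^\circ$. The distance between two opposite sides is the sum of the projections of the other three side vectors on their normal, in absolute value. It equals
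\[
 (3\sqrt3+2)t\ \text{ for }90^\circ,\qquad 7t\ \text{ for }0^\circ,\qquad\bigl(\tfrac72\sqrt3+1\bigr)t\ \text{ for }\pm30^\circ.
\]
Each of these is at least $7t$, so the whole boundary is at distance at least $7t/2$ from the centre. Apply Proposition~\ref{prop:disc} with $n=2$ and $D=7t$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monomial}]
Over the alphabet $\{0,1,\#,\$\}$, define the words
\[
 S_\alpha:=\prod_{\beta\in\{0,1\}^{2t}}\#\,\beta\alpha\beta\,,\qquad W_t:=\prod_{\alpha\in\{0,1\}^{8t}}S_\alpha\,\$\,S_\alpha\,\$\,,
\]
with concatenations taken in lexicographic order. Then $|W_t|=\Theta(t2^{10t})$. Given $d$, take the largest $t$ with $2|W_t|\le d$, so that $d=\Theta(t2^{10t})$. Replace the letters $0,1,\#,\$$ of $W_t$ by $x_0x_0$, $x_0x_1$, $x_1x_0$, $x_1x_1$ respectively, and append copies of $x_0$ until the degree is $d$. This is $B_d$. Any given letter of it can be computed in time polynomial in $\log d$.

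Let $\ell=12t$. Consider a weighted automaton with the $K=2\ell+5$ states $\st{even}$, $\st{odd}$, $\st{before}$, $\st{after}$, $\st{end}$, and $c_j,c'_j$ for $0\le j<\ell$. Write $c_\ell:=\st{before}$ and $c'_\ell:=\st{end}$. The transitions are as follows, with weight one unless stated otherwise.
\begin{itemize}
\item The states $\st{even},\st{odd},\st{before},\st{after}$ have loops on $0,1,\#$. The state $\st{end}$ has loops on all four letters.
\item On $\$$: $\st{even}\to\st{odd}$, $\st{odd}\to\st{even}$, and $\st{before}\to\st{after}$.
\item On $\#$: $\st{even}\to c_0$ and $\st{after}\to c'_0$.
\item On a bit $a$: $c_j\to c_{j+1}$ and $c'_j\to c'_{j+1}$ for $0\le j<\ell$, with weight $x_a$.
\end{itemize}
Consider a path from $\st{even}$ to $\st{end}$ that reads $W_t$ followed by any number of zeros. It enters $c_0$ at a symbol $\#$ in the first copy of some $S_\alpha$, and copies the following word $\beta\alpha\beta$. It then crosses exactly one $\$$, and copies a word $\beta'\alpha\beta'$ from the second copy of $S_\alpha$. Each triple $(\alpha,\beta,\beta')$ arises from exactly one path. The total weight of these paths is therefore $G_t$.

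Let $M_{ab}$ be the $K\times K$ transition matrix of the letter encoded by $x_ax_b$, and put
\[
 X_0:=\begin{pmatrix}0&I&0\\M_{00}&0&0\\M_{10}&0&0\end{pmatrix},\qquad
 X_1:=\begin{pmatrix}0&0&I\\M_{01}&0&0\\M_{11}&0&0\end{pmatrix}.
\]
The first block row of $X_aX_b$ is $(M_{ab},0,0)$. Hence $G_t$ is an entry of the first block row of $B_d(X_0,X_1)$: it lies in the first block if $d$ is even, and in the second if $d$ is odd. By Lemmas~\ref{lem:matrix} and~\ref{lem:octagon},
\[
 L(B_d)\ge L(G_t)/(3K)^3\ge2^{7t-O(\sqrt{t\log t})}\,.
\]
Since $10t=\log d-O(\log\log d)$, the theorem follows.
\end{proof}

\subsection{Lower bounds for the determinant and permanent}

The reductions in \cite{HWY11,Raz26b} embed the lifted identity polynomial in the permanent, and the one in \cite{Raz26b} obtains one binary letter per row. By treating rows in blocks, we obtain almost two bits per row.

\begin{proof}[Proof of Theorem~\ref{thm:det}]
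Let $n$ be large, $b=\lceil\sqrt n\rceil$, $k=\lfloor n/(2b)\rfloor$ and $N=\binom{2b}b$. Split the first $2kb$ rows into consecutive blocks $R_1,\dots,R_{2k}$ of size $b$. Split the first $2kb$ columns into consecutive blocks $C_1,\dots,C_k$ of size $2b$, each identified with $[2b]$ in increasing order. Introduce a variable $v_A$ for each of the $N$ sets $A\subseteq[2b]$ of size $b$.

We substitute for $x_{i,j}$ a matrix $X_{i,j}$ indexed by the subsets of $[2b]$ of size less than $b$. Let $i\in R_\ell\cup R_{k+\ell}$ and $j\in C_\ell$, where $\ell\in[k]$. For each index $A$ whose elements are all smaller than $j$, put $A':=A\cup\{j\}$.
\begin{itemize}
\item If $|A'|<b$, the $(A,A')$ entry of $X_{i,j}$ is $1$.
\item If $|A'|=b$, its $(A,\emptyset)$ entry is $v_{A'}$ for $i\in R_\ell$, and $v_{[2b]\setminus A'}$ for $i\in R_{k+\ell}$.
\end{itemize}
All other entries are zero. For $i>2kb$, let $X_{i,i}$ be the identity matrix. The remaining matrices are zero.

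A permutation $\sigma$ contributes to the $(\emptyset,\emptyset)$ entry of $\mathrm{per}_n(X)$ exactly when it fixes every $i>2kb$, maps each $R_\ell\cup R_{k+\ell}$ onto $C_\ell$, and is increasing on each row block. Such permutations correspond bijectively to the tuples of sets $A_\ell=\sigma(R_\ell)$, $\ell\in[k]$, and the contribution is $v_{A_1}\cdots v_{A_k}v_{A_1}\cdots v_{A_k}$. So the entry is $\ID_{N,2k}$.

For the determinant, let $\tau_A$ be the permutation of $[2b]$ that maps $[b]$ onto $A$ and is increasing on both $[b]$ and its complement. A contributing $\sigma$ is one fixed permutation $\sigma_0$ followed by $\tau_{A_\ell}$ on each $C_\ell$. Thus $\sgn\sigma=\sgn\sigma_0\prod_\ell\sgn\tau_{A_\ell}$. Replacing $v_{A'}$ by $(\sgn\tau_{A'})v_{A'}$ in the rows of $R_1,\dots,R_k$ makes the $(\emptyset,\emptyset)$ entry of $\det_n(X)$ equal to $\pm\ID_{N,2k}$.

The matrices have at most $4^b$ rows. By Lemma~\ref{lem:matrix} and Theorem~\ref{thm:id}, for $f\in\{\det_n,\mathrm{per}_n\}$,
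\[
 \log L(f)\ \ge\ \frac{2k}\pi\log N-5\sqrt{2k\log(2k)\log N}-6b\,.
\]
Since $2b-\log(2b+1)\le\log N\le2b$ and $n-2b<2kb\le n$, this is $2n/\pi-O(\sqrt n\log n)$.
\end{proof}

\section{Upper bounds}\label{sec:upper}

\paragraph*{A matching upper bound for the queue polynomial}

We complete the proof of Theorem~\ref{thm:queue}. Let $d=2m(k+1)$. After position $j$, call a letter $u^\ell_i$ \emph{open} if it has occurred exactly once. At most $m$ letters are open at any time. For an assignment $\tau$ to the open letters, let $P_{j,\tau}$ be the sum of the corresponding prefixes of length $j$, over all values of the letters that have already occurred twice. Then $P_{0,\emptyset}=1$ and $P_{d,\emptyset}=Q_{n,m,k}$. According to whether position $j+1$ is a first or a second occurrence,
\[
 P_{j+1,(\tau,a)}=P_{j,\tau}\,x_a\qquad\text{or}\qquad P_{j+1,\tau}=\sum_{a\in[n]}P_{j,(\tau,a)}\,x_a\,.
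\]
Each position costs at most $n^m$ products and $n^m$ sums. This is a homogeneous branching program of width $n^m$, and a circuit of size at most $2dn^m=O(m^{6/5}n^m)$.

\paragraph*{An upper bound from tensor rank}

The following elementary observation limits how far Theorem~\ref{thm:id} can be pushed.

\begin{proposition}\label{prop:rank}
Let $f$ be homogeneous of degree $d=3e$ in $n\ge2$ variables, and let $N=n^e$. Group the positions into three consecutive thirds, and let $R$ be the rank of the resulting $N\times N\times N$ tensor. Then $L(f)\le2N+2R$.
\end{proposition}

\begin{proof}
All monomials of degree $e$ can be computed with $n^2+\dots+n^e\le2N$ products. Their linear combinations need no non-scalar gates, and each of the $R$ rank-one terms needs two more products.
\end{proof}

Hence an explicit lower bound of $n^{(1/3+\eta)d}$, for a constant $\eta>0$, would give explicit tensors of rank $\Omega(N^{1+3\eta})$. We know of no such tensors. If $6\mid d$, the thirds of a monomial of $\ID_{n,d}$ have the form $u_1u_2$, $u_3u_1$, $u_2u_3$, and the tensor is that of multiplying two $n^{d/6}\times n^{d/6}$ matrices. For such $d$ we therefore have
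\[
 n^{(1/\pi-o(1))d}\ \le\ L(\ID_{n,d})\ \le\ n^{(\omega/6+o(1))d}\,,
\]
where $\omega$ is the exponent of matrix multiplication over $\F$.

\section{Open problems}

Two gaps remain.

\begin{openproblem}
Is there an explicit $n$-variate polynomial of degree $d$ with non-scalar complexity at least $n^{(1/3-o(1))d}$? What is the exponent of $\ID_{n,d}$?
\end{openproblem}

\begin{openproblem}
Is there a bivariate monomial of degree $d$ with non-scalar complexity $d^{1-o(1)}$?
\end{openproblem}

Proposition~\ref{prop:disc} alone will not settle the first problem, because a closed curve of length $d$ cannot wind around a disc of diameter greater than $d/\pi$. A positive answer to the second would show that the monomial bound of \cite{CH23} holds for general circuits up to a factor of $d^{o(1)}$. Our proof of Theorem~\ref{thm:queue} does not yield this, as we do not know how to recover the queue polynomial from a word of length $n^{m+o(m)}$ with a small automaton.

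\end{document}
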